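\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\operatorname{\mathit{FP}}}
\newcommand{\half}{\tfrac{1}{2}}

\begin{document}

\title[Joiner's lemma for free paratopological groups]{A short proof of Joiner's lemma for free paratopological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Paratopological group, free paratopological group, partially ordered group, Joiner's lemma}

\subjclass[2020]{Primary 22A30; secondary 06F15, 54D10, 54H99}

\begin{abstract}
Elfard and Nickolas proved a version of Joiner's lemma for the free paratopological group $\FP(X)$ on a $T_1$ space~$X$. It describes the neighbourhoods of a reduced word of length~$n$ among the words of length at most~$n$. We give a short proof which uses only the universal property of $\FP(X)$. The group is made to act on the real line by increasing bijections, and each required neighbourhood is cut out by one inequality. The same argument produces open sets of words without any separation assumption on~$X$.
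\end{abstract}

\maketitle

\section{Introduction}

In the free topological group on a Tychonoff space, the words of length at most~$n$ near a reduced word of length~$n$ are those obtained by moving each of its letters slightly. This fact, known as Joiner's lemma, is due to Arhangel'skii~\cite{Arh} in 1968 and to Joiner~\cite{Joiner} in 1976. Hardy, Morris and Thompson~\cite{HaMoTh} gave a short proof by means of the Stone--\v{C}ech compactification.

Free paratopological groups were constructed in 2003 by Romaguera, Sanchis and Tkachenko~\cite{RoSaTk} and studied further in 2006 by Pyrch and Ravsky~\cite{PyRa}. In 2010 Elfard and Nickolas \cite[Theorem~4.6]{ElNi} established the paratopological form of the lemma for all $T_1$ spaces. Here letters with exponent~$1$ may move within a neighbourhood, while letters with exponent~$-1$ stay fixed. Comparison with Hausdorff topological groups does not reach this generality: on an infinite cofinite space, every continuous map into such a group is constant. The proof in~\cite{ElNi} instead builds special quasi-pseudometrics and takes a Graev extension to the free group. It then invokes a theorem of~\cite{RoSaTk} that the infimum defining the extension is attained, and analyses the cancellations and the non-crossing pairing of letters in a minimising word. Later papers such as \cite{ElNi2,LinLiu} quote the result from~\cite{ElNi}, and we know of no other proof of it.

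The purpose of this paper is to prove the theorem of Elfard and Nickolas (Theorem~\ref{joiner} below) directly from the universal property. Given a reduced word~$w$ of length~$n$, we let the generators act on~$\R$ so that any word of length~$p$ carries the point~$\half$ no further than $p+\half$. A word of length at most~$n$ can then reach $n+\half$ only by making $n$ full steps, and the action is arranged so that the $i$th step is full only for letters close to the $i$th letter of~$w$. Reaching $n+\half$ is an open condition, and the theorem follows. No quasi-pseudometrics, pairings or analysis of cancellations are needed.

Several ingredients are borrowed. Letting the letters of a reduced word move a point along a path is Schreier's device~\cite{Schreier} for finding finite quotients of free groups. It is applied to free topological groups in \cite[Theorem~8.8]{HeRo}, and order-preserving versions are standard for lattice-ordered groups (see Holland and McCleary~\cite{HoMc}). The topology we put on an ordered group is also well known. It is used on~$\Z$ in \cite{PyRa,ElNi} to study the subspace~$X^{-1}$, and it appears for general groups in Elfard \cite[Section~4]{Elfard}. Formula~(\ref{rotate}) is a one-dimensional form of Minty's correspondence~\cite{Minty} between monotone and Lipschitz maps. What is offered as new is the particular action in Theorem~\ref{open}, which depends continuously on the generator even when distinct letters have no disjoint neighbourhoods, and the resulting proof.

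\section{Definitions and preliminaries}

A \textit{paratopological group} is a group with a topology for which multiplication is jointly continuous. No separation axiom is assumed.

\begin{definition}
\label{free}
The (Markov) \textit{free paratopological group} on a space~$X$ is a paratopological group $\FP(X)$ which contains $X$ as a subspace, is generated by~$X$, and has the following universal property: each continuous map~$f$ from $X$ to a paratopological group~$G$ is the restriction of a continuous homomorphism $\hat{f}:\FP(X)\to G$.
\end{definition}

This group exists for every space~$X$, and its underlying group is the free group on the set~$X$ (see \cite{RoSaTk,PyRa}). These two facts, which are needed even to state the main theorem, are all that its proof takes from the literature.

A word $x_1^{\epsilon_1}\ldots x_n^{\epsilon_n}$, with $x_i\in X$ and $\epsilon_i=\pm1$, is \textit{reduced} if $x_i\neq x_{i+1}$ whenever $\epsilon_i\neq\epsilon_{i+1}$. For $n\geq0$, we write $\FP_n(X)$ for the subspace of $\FP(X)$ formed by the products of at most~$n$ elements of $X\cup X^{-1}$. Neighbourhoods are not required to be open. For functions $g,h:\R\to\R$, the relation $g\leq h$ means that $g(t)\leq h(t)$ for all~$t$.

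\section{Increasing bijections of the line}

Let $H$ be the group of increasing bijections of~$\R$, with products read from left to right: $(gh)(t)=h(g(t))$. Call a set $O\subseteq H$ open if $g\in O$ and $g\leq g'\in H$ imply $g'\in O$. This defines a topology in which $\{g'\in H:g'\geq g\}$ is the smallest neighbourhood of~$g$. If $g\leq g'$ and $h\leq h'$, then
\[
h(g(t))\leq h(g'(t))\leq h'(g'(t)) \quad\mbox{for all $t$},
\]
that is, $gh\leq g'h'$. Hence $H$ is a paratopological group.

Let $S$ be the set of functions $s:\R\to[-\half,\half]$ such that $|s(t)-s(u)|\leq\half|t-u|$ for all $t,u$. For $s\in S$, the two maps $t\mapsto t\pm s(t)$ are continuous, strictly increasing and within~$\half$ of the identity, so they belong to~$H$. There is therefore a unique $g_s\in H$ which sends $t-s(t)$ to $t+s(t)$ for every~$t$. One formula describes both $g_s$ and its inverse:
\begin{equation}
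\label{rotate}
g_s^{\delta}\bigl(t-\delta s(t)\bigr)=t+\delta s(t)
\quad\mbox{for $t\in\R$ and $\delta=\pm1$}.
\end{equation}

\begin{lemma}
\label{steps}
The maps $g_s$ have the following properties.
\begin{enumerate}
\item[(a)]
If $r,s\in S$ and $r\leq s$, then $g_r\leq g_s$.
\item[(b)]
If $p\geq0$, $s_1,\ldots,s_p\in S$ and $\delta_1,\ldots,\delta_p\in\{1,-1\}$, then
\[
\bigl(g_{s_1}^{\delta_1}\ldots g_{s_p}^{\delta_p}\bigr)(\half)\leq p+\half,
\]
with equality if and only if $s_i(i)=\delta_i/2$ for $i=1,\ldots,p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every real number has the form $t-r(t)$, and
\[
g_r(t-r(t))=t+r(t)\leq t+s(t)=g_s(t-s(t))\leq g_s(t-r(t)).
\]

(b) We use induction on~$p$, the case $p=0$ being trivial. Write $s=s_p$ and $\delta=\delta_p$, and let $u$ be the image of~$\half$ under the product of the first $p-1$ factors. Then $u\leq p-\half\leq p-\delta s(p)$, so (\ref{rotate}) gives
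\[
g_s^{\delta}(u)\leq g_s^{\delta}\bigl(p-\delta s(p)\bigr)=p+\delta s(p)\leq p+\half.
\]
Since $g_s^{\delta}$ is strictly increasing, equality holds throughout if and only if $\delta s(p)=\half$ and $u=p-\half$. By the inductive hypothesis, the latter condition means that $s_i(i)=\delta_i/2$ for all $i<p$.
\end{proof}

\section{Results}

We first exhibit some open subsets of $\FP_n(X)$ for an arbitrary space~$X$. The case $n=1$, $\epsilon_1=-1$ recovers a theorem of Reznichenko \cite[Theorem~2.4]{PyRa}.

\begin{theorem}
\label{open}
Let $X$ be a topological space, let $n\geq1$ and let $\epsilon_1,\ldots,\epsilon_n\in\{1,-1\}$. Suppose that $A_1,\ldots,A_n\subseteq X$ satisfy the following conditions:
\begin{enumerate}
\item[(i)]
$A_i$ is open if $\epsilon_i=1$ and closed if $\epsilon_i=-1$\textup{;}
\item[(ii)]
$A_i\cap A_{i+1}=\emptyset$ if $\epsilon_i\neq\epsilon_{i+1}$.
\end{enumerate}
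Then there is an open set $W\subseteq\FP(X)$, disjoint from $\FP_{n-1}(X)$, such that $W\cap\FP_n(X)=A_1^{\epsilon_1}\ldots A_n^{\epsilon_n}$.
\end{theorem}

\begin{proof}
For $x\in X$ and $i\in\Z$, set
\[
s_x(i)=
\begin{cases}
\epsilon_i/2 & \mbox{if $1\leq i\leq n$ and $x\in A_i$},\\
0 & \mbox{otherwise},
\end{cases}
\]
and extend $s_x$ to~$\R$ by linear interpolation. By~(ii), the values $\half$ and~$-\half$ never occur at consecutive integers, so $s_x\in S$. Define $f:X\to H$ by $f(x)=g_{s_x}$.

Fix $x\in X$. For $1\leq i\leq n$, the set $\{y\in X:s_y(i)\geq s_x(i)\}$ equals $A_i$ if $\epsilon_i=1$ and $x\in A_i$, equals $X\setminus A_i$ if $\epsilon_i=-1$ and $x\notin A_i$, and equals $X$ otherwise. By~(i), the intersection of these $n$ sets is an open neighbourhood of~$x$. Each of its points~$y$ satisfies $s_y\geq s_x$, and so $f(y)\geq f(x)$ by Lemma~\ref{steps}(a). Thus $f$ is continuous, and it extends to a continuous homomorphism $\hat{f}:\FP(X)\to H$. Consequently the set
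\[
W=\hat{f}^{-1}\bigl(\{g\in H:g(\half)\geq n+\half\}\bigr)
\]
is open in $\FP(X)$.

Consider any word $v=y_1^{\delta_1}\ldots y_p^{\delta_p}$ with $0\leq p\leq n$, $y_i\in X$ and $\delta_i=\pm1$. By Lemma~\ref{steps}(b), we have $v\in W$ if and only if $p=n$ and $s_{y_i}(i)=\delta_i/2$ for $i=1,\ldots,n$. The last equation says exactly that $y_i\in A_i$ and $\delta_i=\epsilon_i$. This proves both assertions about~$W$.
\end{proof}

The theorem of Elfard and Nickolas now follows.

\begin{theorem}
\label{joiner}
Suppose that $X$ is a $T_1$ space and that $w=x_1^{\epsilon_1}\ldots x_n^{\epsilon_n}$, with $x_i\in X$ and $\epsilon_i=\pm1$, is reduced. Let $\mathscr{B}$ consist of the products $U_1^{\epsilon_1}\ldots U_n^{\epsilon_n}$ in which $U_i$ is any neighbourhood of~$x_i$ in~$X$ if $\epsilon_i=1$, and $U_i=\{x_i\}$ if $\epsilon_i=-1$. Then $\mathscr{B}$ is a neighbourhood base at~$w$ in $\FP_n(X)$.
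\end{theorem}

\begin{proof}
The case $n=0$ is trivial, so let $n\geq1$.

(1) \textit{Each neighbourhood of~$w$ contains a member of~$\mathscr{B}$.} This is the routine half, and the argument is that of~\cite{ElNi}. If $V$ is a neighbourhood of~$w$ in $\FP(X)$, continuity of multiplication gives neighbourhoods $V_i$ of $x_i^{\epsilon_i}$ with $V_1\ldots V_n\subseteq V$. Taking $U_i=V_i\cap X$ if $\epsilon_i=1$ and $U_i=\{x_i\}$ if $\epsilon_i=-1$, we obtain a member of~$\mathscr{B}$ inside $V\cap\FP_n(X)$.

(2) \textit{Each member $U_1^{\epsilon_1}\ldots U_n^{\epsilon_n}$ of~$\mathscr{B}$ is a neighbourhood of~$w$.} Put
\[
A_i=
\begin{cases}
(\operatorname{int}U_i)\setminus\{x_j:x_j\neq x_i\} & \mbox{if $\epsilon_i=1$},\\
\{x_i\} & \mbox{if $\epsilon_i=-1$}.
\end{cases}
\]
Condition~(i) of Theorem~\ref{open} holds because finite subsets of~$X$ are closed. Condition~(ii) holds because $\epsilon_i\neq\epsilon_{i+1}$ implies $x_i\neq x_{i+1}$. So $A_1^{\epsilon_1}\ldots A_n^{\epsilon_n}$ is open in $\FP_n(X)$, and
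\[
w\in A_1^{\epsilon_1}\ldots A_n^{\epsilon_n}\subseteq U_1^{\epsilon_1}\ldots U_n^{\epsilon_n}\subseteq\FP_n(X).
\qedhere
\]
\end{proof}

\begin{remark}
To illustrate the construction, take $w=xyx^{-1}y^{-1}$ with $x\neq y$. At the points $1,2,3,4$, the function $s_x$ has values $\half,0,-\half,0$ and $s_y$ has values $0,\half,0,-\half$. The four letters of~$w$ carry $\half$ in turn to $\frac32$, $\frac52$, $\frac72$ and~$\frac92$. The neighbourhoods $A_1$ of~$x$ and $A_2$ of~$y$ may overlap. For a common point~$z$, the function $s_z$ has values $\half,\half,0,0$, so $f(z)$ lies above both $f(x)$ and~$f(y)$. This is why the Hausdorff property is not needed.
\end{remark}

\begin{remark}
The proof also gives the supplement in \cite[Remark~4.7]{ElNi}, that the theorem holds for the Graev topology~$\mathcal{T}_G$. By \cite[Theorem~3.8]{ElNi}, this is the finest paratopological group topology on the free group which induces the topology of~$X$ and is locally invariant, that is, has a base of conjugation-invariant neighbourhoods at the identity. The smallest neighbourhood of the identity in~$H$ is conjugation-invariant, and $f$ is continuous. Hence the supremum of~$\mathcal{T}_G$ and the topology pulled back from~$H$ by~$\hat{f}$ has the same two properties, and so equals~$\mathcal{T}_G$. Thus $W\in\mathcal{T}_G$, and the proof of Theorem~\ref{joiner} applies unchanged.
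\end{remark}

Finally, the set~$W$ gives two of the principal applications in \cite[Theorem~4.11]{ElNi} at once.

\begin{corollary}
If $X$ is a $T_1$ space, then $\FP_n(X)$ is closed in $\FP(X)$ for every $n\geq0$, and $\FP(X)$ is~$T_1$.
\end{corollary}

\begin{proof}
Let $w$ be a reduced word of length $k>n$, and choose $A_1,\ldots,A_k$ as in part~(2) of the proof of Theorem~\ref{joiner}. Theorem~\ref{open} gives an open set which contains~$w$ and misses $\FP_{k-1}(X)\supseteq\FP_n(X)$. So $\FP_n(X)$ is closed. For $n=0$ this says that the identity is a closed point, and since translations are homeomorphisms, all points are closed.
\end{proof}

\end{document}
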